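# Mad Spectra with Arbitrary Endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Spinas forced prescribed sets of cardinals to be the mad spectrum, under arithmetical assumptions on the minimum and the maximum. We realize spectra with no assumption on the minimum, and with only König's restriction on the maximum. Besides the known necessary conditions, we require that the set contain the successor of each of its members of countable cofinality. Over $\mathbf L$, this requirement is necessary for models of the kind we construct.

## §0 Introduction

A family of infinite subsets of $\omega$ is **almost disjoint** (**a.d.**) if distinct members have finite intersection. It is **mad** if it is infinite, a.d., and has no proper a.d. extension. The cardinalities of mad families form the **mad spectrum** $\mathcal A$. Its least element is $\mathfrak a$, its largest is $2^{\aleph_0}$, and by Hechler [H] it contains its singular limit points. So a set $\mathbb C$ can be the mad spectrum only if

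- (a) $\mathbb C$ consists of uncountable cardinals;
- (b) every singular $\mu$ with $\mu=\sup(\mathbb C\cap\mu)$ belongs to $\mathbb C$;
- (c) $\mathbb C$ has a largest element, and this has uncountable cofinality.

Using Hechler's forcing, Blass [Bl] proved under GCH that such a set is the spectrum of a c.c.c. extension if, in addition,

- (d) $\mu^+\in\mathbb C$ whenever $\mu\in\mathbb C$ and $\mathrm{cf}(\mu)=\omega$;
- (e) $\aleph_1\in\mathbb C$;
- (f) every uncountable cardinal $\le|\mathbb C|$ belongs to $\mathbb C$.

Shelah and Spinas [ShSp] replaced (d)–(f) by $\vartheta^{<\vartheta}=\vartheta$ and $\lambda^{<\vartheta}=\lambda$, where $\vartheta=\min(\mathbb C)$ and $\lambda=\max(\mathbb C)$. Under GCH this says that $\vartheta$ is regular and $\vartheta\le\mathrm{cf}(\lambda)$. They left the possible values of the two endpoints open, and Fischer and Schembecker [FS] asked again about a singular minimum. Shelah's template iterations [Sh700], as developed by Brendle [Br1, Br2], do give singular values of $\mathfrak a$, even $\aleph_\omega$. But these constructions do not prescribe the spectrum above $\mathfrak a$.

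Here we remove both assumptions on the endpoints. Theorem 3.1 says that under GCH **every set satisfying (a)–(d) is the mad spectrum of a c.c.c. extension**. If $\mathbb C$ has an isolated member which is singular of uncountable cofinality, we also assume global square in the ground model; this holds in $\mathbf L$. For example, each of
$$\{\aleph_2,\aleph_{\omega_1}\},\qquad\{\aleph_\omega,\aleph_{\omega+1},\aleph_{\omega+5}\},\qquad\{\aleph_{\omega_1},\aleph_{\omega_1+3}\},\qquad\{\aleph_{\omega_2},\aleph_{\omega_2+\omega_1}\}$$
is consistently the mad spectrum. Our models satisfy $\mathfrak b=\mathfrak d$, with a value that can also be prescribed, and the following splitting principle:

- (S) there are $e_\xi:\omega\to\omega$ $(\xi<\omega_1)$ such that, for every infinite $b\subseteq\omega$, we have $e_\xi[b]=\omega$ for all but countably many $\xi$.

In §4 we prove a converse. For c.c.c. extensions of $\mathbf L$ satisfying $\mathfrak b=\mathfrak d$ and (S), the possible mad spectra are *exactly* the sets with (a)–(d).

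Templates, and the idea of taking the limit of a convergent sequence of names, come from [Sh700]. We also use Brendle's presentation by trees of sequences and his correctness condition for complete embeddings [Br1, Br2]; for non-definable iterands see [M]. The rank analysis in Claim 1.3 goes back to Baumgartner and Dordal [BD]. Two features are new. First, the mad families are added by Laver forcing in such a way that every subset of the template gives a complete subforcing. Second, the characters of the cuts of the template are adapted to the gaps of $\mathbb C$.

Sets violating (d), which [ShSp] allows under its assumptions on the endpoints, are not covered by our theorem. Thus the classification over arbitrary extensions remains incomplete. For instance, we do not know whether $\{\aleph_\omega,\aleph_{\omega+2}\}$ can be the spectrum.

## §1 The Forcing

We write $q\le p$ if $q$ is stronger than $p$, and $\mathbb P\lessdot\mathbb Q$ if $\mathbb P$ is a complete subforcing of $\mathbb Q$. A **reduction** of $q\in\mathbb Q$ is an $r\in\mathbb P$ all of whose extensions in $\mathbb P$ are compatible with $q$. For a $\mathbb P$-generic $H$, we have $q\in\mathbb Q/H$ iff $H$ contains a reduction of $q$. Ideals contain all finite sets and may be improper. Filters on $\omega$ are proper and contain all cofinite sets.

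**Definition 1.1** 1) A **template** is a linear order $\Lambda$ with families $\mathcal J_x$ $(x\in\Lambda)$ such that

- (i) $\mathcal J_x$ is an ideal on $\{y:y<x\}$;
- (ii) $x<y$ implies $\mathcal J_x\subseteq\mathcal J_y$;
- (iii) there is no $\langle x_n:n<\omega\rangle$ with $\{x_m:m>n\}\in\mathcal J_{x_n}$ for all $n$.

A **labelled template** carries in addition an equivalence relation $\sim$. A subset $A$ inherits this structure, with the ideals $\mathcal J_x\cap\mathcal P(A)$.

2) $W\prec U$ means that $W\subseteq U$ and $W\in\mathcal J_x$ for some $x\in U$. By (iii), $\prec$ is well-founded.

3) A set $W\cup\{x\}$ with $W\in\mathcal J_x$ is called **capped**. The union of two capped sets is capped.

**Definition 1.2** 1) For a filter $\mathcal F$, the forcing $\mathbb L(\mathcal F)$ consists of the trees $T$ of strictly increasing finite sequences of integers which have a stem $s$ with $\{m:t^\frown m\in T\}\in\mathcal F$ whenever $s\subseteq t\in T$. It is ordered by inclusion.

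2) A family $X$ is **wide** if $X\subseteq[\omega]^{\le k}$ for some $k$, and every finite set is disjoint from some member of $X$. A set $Z\subseteq\omega$ is **thin over** a model $M$ if every wide $X\in M$ has a member disjoint from $Z$.

In that case the members of $X$ disjoint from $Z$ again form a wide family, as one sees by considering $\{t\in X:t\cap n=\emptyset\}$. Also, $Z$ almost contains no infinite set from $M$.

**Claim 1.3** *Let $M\subseteq N$ be transitive models of ZFC, and let $\mathcal F\subseteq\mathcal F'$ be filters of $M$ and $N$ respectively. Let $\mathcal Z\in N$ be a family of sets thin over $M$, closed under finite unions. Suppose that each member of $\mathcal F'$ contains a set $Y\setminus Z$ with $Y\in\mathcal F$, $Z\in\mathcal Z$. Then:*

1. *The inclusion $\mathbb L(\mathcal F)^M\subseteq\mathbb L(\mathcal F')^N$ preserves incompatibility, and every dense $D\subseteq\mathbb L(\mathcal F)^M$ in $M$ is predense in $\mathbb L(\mathcal F')^N$.*
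2. *If $H$ is $\mathbb L(\mathcal F')$-generic over $N$, then every $Z\in\mathcal Z$ is thin over $M[H\cap\mathbb L(\mathcal F)^M]$.*

**Proof:** In either forcing, two trees are compatible iff one stem extends the other and lies in both trees.

Work in $M$ and let $D$ be dense. Give rank $0$ to the stems of members of $D$. For other $s$, let $\mathrm{rk}(s)$ be the least $\alpha$ such that $\{m:\mathrm{rk}(s^\frown m)<\alpha\}$ is $\mathcal F$-positive. An unranked node would have $\mathcal F$-many unranked successors, so it would be the stem of a condition with no extension in $D$. Hence every $s$ has a rank.

Suppose that, in $M$, each $s$ of rank $0$ has been assigned a point $v_s$ of the compact space $(\omega+1)^k$. For $s$ of positive rank choose an ultrafilter $\mathcal U_s\supseteq\mathcal F$ containing $Y_s=\{m:\mathrm{rk}(s^\frown m)<\mathrm{rk}(s)\}$. Recursively put $v_s=\lim_{m\to\mathcal U_s}v_{s^\frown m}$. Let $\mathrm{fin}(v)$ be the set of finite entries of $v$. We show in $N$:

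$(*)_1$ If $T\in\mathbb L(\mathcal F')$ has stem $s$, $Z\in\mathcal Z$ and $\mathrm{fin}(v_s)\cap Z=\emptyset$, then some $t\in T$ extending $s$ has rank $0$ and $\mathrm{fin}(v_t)\cap Z=\emptyset$.

Let $s\subseteq t\in T$, where $t$ has positive rank and $\mathrm{fin}(v_t)\cap Z=\emptyset$. The successor set of $t$ in $T$ contains some $Y\setminus Z'$ with $Y\in\mathcal F$, $Z'\in\mathcal Z$. The sets
$$\{m\}\cup\big(\mathrm{fin}(v_{t^\frown m})\setminus\mathrm{fin}(v_t)\big),\qquad m\in Y\cap Y_t,$$
form a family in $M$. It is wide, because for each $j$ these sets miss $j$ for $\mathcal U_t$-almost all $m$. So one of them misses $Z\cup Z'$. For the corresponding $m$, the node $t^\frown m$ lies in $T$, has smaller rank, and satisfies $\mathrm{fin}(v_{t^\frown m})\cap Z=\emptyset$. Finitely many such steps prove $(*)_1$.

The case $k=0$ gives (1). For (2), let $\dot X\in M$ name a wide subset of $[\omega]^{\le k}$. In $M$ choose names $\dot v^n$ for points of $(\omega+1)^k$ such that $\mathrm{fin}(\dot v^n)$ is a member of $\dot X$ disjoint from $n$. Apply the above to the set $D_n$ of conditions deciding $\dot v^n$, assigning to each stem the value decided. This is unambiguous, as conditions with equal stems are compatible. We obtain points $v^n_s$ with all entries $\ge n$.

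Given $Z\in\mathcal Z$ and $T$ with stem $s$, the family $\{\mathrm{fin}(v^n_s):n<\omega\}\in M$ is wide. So some $\mathrm{fin}(v^n_s)$ misses $Z$. By $(*)_1$, an extension of $T$ forces $\mathrm{fin}(\dot v^n)\cap Z=\emptyset$. $\Box$

For the rest of this section fix a labelled template $\Lambda$. The next definition and Proposition 1.5 are established simultaneously, by recursion on $\prec$. We write $p\restriction x$ for $p\restriction\{y:y<x\}$.

**Definition 1.4** For $U\subseteq\Lambda$ we define $\mathbb P_U$. The forcing $\mathbb P_{\{y\}}$ will be a copy of $\mathbb L(\text{cofinite})$. Let $\ell_y$ be its generic branch, and let $a_y=\mathrm{ran}(\ell_y)$. For $W\in\mathcal J_x$, let $\mathcal F_{W,x}$ be the filter generated in the $\mathbb P_W$-extension by the sets $\omega\setminus a_y$ with $y\in W$, $y\sim x$.

- (A) $p\in\mathbb P_U$ iff $p=\emptyset$, or $p$ is a function on a finite subset of $U$ with maximum $x$, and there is $W\in\mathcal J_x\cap\mathcal P(U)$ such that $p\restriction x\in\mathbb P_W$ and $p(x)=(s,\dot T^p)$. Here $\dot T^p$ is a nice $\mathbb P_W$-name for a member of $\mathbb L(\mathcal F_{W,x})$ with stem $s$.
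- (B) $q\le_U p$ iff $p=\emptyset$, or $\mathrm{dom}(p)\subseteq\mathrm{dom}(q)$ and, for $x=\max\mathrm{dom}(q)$, some $W$ witnessing (A) for $q$ satisfies $q\restriction x\le_W p\restriction x$. If $x\in\mathrm{dom}(p)$, we further require that $W$ witness (A) for $p$ and that $q\restriction x\Vdash_W\dot T^q\subseteq\dot T^p$.

We write $G_A$ for the part of the generic filter lying in $\mathbb P_A$.

**Proposition 1.5** *Let $A,B\subseteq U\subseteq\Lambda$.*

1. *$\mathbb P_U$ is a preorder, $\mathbb P_A$ carries the induced order, and $\mathbb P_A\lessdot\mathbb P_U$.*
2. *If $p\in\mathbb P_A$ and $q\in\mathbb P_B$ have a common reduction in $\mathbb P_{A\cap B}$, then they are compatible.*
3. *Let $R\subseteq\omega$ be an infinite set in $\mathbf V$ and let $F\subseteq U\setminus A$ be finite. Then $\mathbb P_U$ forces that*
$$z_F=\bigcup_{y\in F}\big(a_y\cup\{m:\ell_y(m)\notin R\}\big)$$
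*is thin over $\mathbf V[G_A]$.*

The case $R=\omega$ suffices for the induction. Other $R$ are needed only for (S).

**Proof:** Fix $R$, and assume the proposition for all $W\prec U$. If $W\prec A\subseteq U$ then $W\prec U$. So $\mathbb P_A$ is defined for all $A\subseteq U$, and by definition $\mathbb P_A$ and $\le_A$ increase with $A$. By (3) for $W$ with $A=\emptyset$, the filter $\mathcal F_{W,x}$ is proper and every infinite set in $\mathbf V$ is positive for it.

**Case 1:** $U=W\cup\{x\}$ with $W\in\mathcal J_x$.

Write $A^-=A\cap W$. If $x\in A$, then by the induction hypothesis every witness at $x$ in the definition of $\mathbb P_A$ can be enlarged to $A^-$. Thus $\mathbb P_A$ is the usual dense presentation of $\mathbb P_{A^-}*\mathbb L(\mathcal F_{A^-,x})$ with decided stems. A missing last coordinate is read as the full tree. In particular $\mathbb P_W\lessdot\mathbb P_U$.

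Suppose $x\in A$. Apply Claim 1.3 to
$$M=\mathbf V[G_{A^-}],\quad N=\mathbf V[G_W],\quad\mathcal F=\mathcal F_{A^-,x},\quad\mathcal F'=\mathcal F_{W,x},\quad\mathcal Z=\{z_F:F\in[W\setminus A]^{<\omega}\}.$$
Its hypotheses hold by (3) for $W$. Its first part gives (1), by the standard criterion for complete embeddings of two-step iterations. Its second part gives (3).

Suppose $x\notin A$. Then $\mathbb P_A\lessdot\mathbb P_W\lessdot\mathbb P_U$, and in (3) only the case $x\in F$ is new. Let $X\in\mathbf V[G_A]$ be wide. In $\mathbf V[G_W]$, the members of $X$ missing $z_{F\setminus\{x\}}$ form a wide family. Given a tree with stem $s$, choose such a member $t$ lying above $|s|$ and above the entries of $s$. Extend $s$ inside the tree by elements of $R$ above $t$, until its length exceeds all elements of $t$. This forces $t\cap z_F=\emptyset$.

For (2), let $r$ be a common reduction of $p$ and $q$. Suppose first that $x\notin B$; the case $x\notin A$ is symmetric. By induction, $p\restriction x$ and $q$ have a common extension $r'\in\mathbb P_W$. Then $r'\cup(p\restriction\{x\})$ extends $p$ and $q$.

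Now let $x\in A\cap B$. Take a $\mathbb P_{A\cap B}$-generic $H\ni r$. Extend it to a $\mathbb P_A$-generic filter containing $p$, and separately to a $\mathbb P_B$-generic filter containing $q$. Both give the same $\ell_x$. Let $s$ be an initial segment of $\ell_x$ extending the stems of $p$ and $q$ at $x$. The first filter contains some $p'\le p\restriction x$ in $\mathbb P_{A^-}$ forcing $s\in\dot T^p$. The second contains some $q'\le q\restriction x$ in $\mathbb P_{B^-}$ forcing $s\in\dot T^q$.

Then $H\cap\mathbb P_{A^-\cap B^-}$ contains a common reduction of $p'$ and $q'$. By induction they have a common extension in $\mathbb P_W$. It forces $\dot T^p$ and $\dot T^q$ to be compatible, so $p$ and $q$ are compatible.

**Case 2:** $U\neq\emptyset$ is arbitrary.

The capped sets $D\subseteq U$ form a directed family, and Case 1 applies to each of them. By Definition 1.4, each $\mathbb P_A$ with its order is the directed union of the $\mathbb P_{A\cap D}$. Hence the $\mathbb P_A$ are preorders, and their order and compatibility relations agree with those of $\mathbb P_U$.

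Let $p\in\mathbb P_D$, and let $r$ be a reduction of $p$ in $\mathbb P_{A\cap D}$. We show that $r$ is a reduction in $\mathbb P_A$. Let $q\le r$ lie in $\mathbb P_{A\cap D'}$, where $D'\supseteq D$ is capped. Choose a reduction $r'\le r$ of $q$ in $\mathbb P_{A\cap D}$. It is also a reduction of $p$. By (2) for $D'$, applied to the sets $D$ and $A\cap D'$, the conditions $p$ and $q$ are compatible. This proves (1).

Any instance of (2) involves only three conditions, so it follows from (2) for a large enough $D$.

For (3), let $\dot X$ be a $\mathbb P_A$-name for a wide subset of $[\omega]^{\le k}$, and let $p\in\mathbb P_U$. Choose a capped $D\supseteq F$ with $p\in\mathbb P_D$, and a generic $G_D\ni p$. The family
$$X'=\{t:\text{some }q\in\mathbb P_A/G_{A\cap D}\text{ forces }t\in\dot X\}$$
is wide and lies in $\mathbf V[G_{A\cap D}]$. By (3) for $D$, there are $t\in X'$ and $p'\le p$ in $G_D$ such that $p'$ forces $t\cap z_F=\emptyset$. Let $q$ witness $t\in X'$. Then $G_{A\cap D}$ contains a common reduction of $p'$ and $q$. By (2) they have a common extension, and it forces that a member of $\dot X$ misses $z_F$. $\Box$

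**Claim 1.6**

1. *$\mathbb P_\Lambda$ has the Knaster property.*
2. *Every condition, and every nice name for a real, belongs to $\mathbb P_S$, respectively is a $\mathbb P_S$-name, for some countable $S$. For countable $S$ we have $|\mathbb P_S|\le2^{\aleph_0}$.*
3. *An isomorphism $A\to B$ of labelled templates induces an isomorphism $\mathbb P_A\to\mathbb P_B$. This respects restrictions and compositions.*
4. *Let $W\in\mathcal J_x$. Then $\ell_x$ dominates $\mathbf V[G_W]$, and $a_x$ is a.d. from all $a_y$ with $y\in W$, $y\sim x$. Moreover, $a_x$ has infinite intersection with each infinite $b\in\mathbf V[G_W]$ which is a.d. from all these $a_y$.*

**Proof:** By induction on $\prec$, two conditions whose stems agree on the common part of their domains are compatible. So (1) follows from the $\Delta$-system lemma.

For (2) we also use induction. Let $W$ witness (A) for $p$. By (1), $\dot T^p$ mentions only countably many conditions. So for some countable $S\subseteq W$ we have $p\restriction x\in\mathbb P_S$, and $\dot T^p$ is a $\mathbb P_S$-name. By the c.c.c. we can enlarge $S$ so that the successor sets of $\dot T^p$ are forced to lie in $\mathcal F_{S,x}$. Then $p\in\mathbb P_{S\cup\{x\}}$. The bound on $|\mathbb P_S|$ follows inductively by counting witnesses and nice names.

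Clause (3) holds because Definition 1.4 for $\mathbb P_A$ refers only to the structure induced on $A$. Clause (4) holds by genericity, since $\mathbb P_{W\cup\{x\}}$ is $\mathbb P_W*\mathbb L(\mathcal F_{W,x})$ and the sets $b$ in question are $\mathcal F_{W,x}$-positive. $\Box$

## §2 The Template

Call $\nu\in\mathbb C$ **isolated** if $\sup(\mathbb C\cap\nu)<\nu$. **Global square** asserts that there are clubs $D_\delta\subseteq\delta$, for the singular limit ordinals $\delta$, such that $\mathrm{otp}(D_\delta)<\delta$, and each limit point $\beta<\delta$ of $D_\delta$ is singular with $D_\beta=D_\delta\cap\beta$. By Jensen [J] it holds in $\mathbf L$. Throughout this section we assume:

$(*)_2$ GCH holds, $\mathbb C$ satisfies (a)–(d) of §0, $\lambda=\max(\mathbb C)$, and $\rho\le\min(\mathbb C)$ is regular and uncountable. If some isolated $\nu\in\mathbb C$ has $\omega<\mathrm{cf}(\nu)<\nu$, then global square holds.

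Under global square, define finite sets $\mathrm{tr}(\delta)$ as follows. Put $\mathrm{tr}(\delta)=\{\delta\}\cup\mathrm{tr}(\mathrm{otp}(D_\delta))$ for singular limit $\delta$, and $\mathrm{tr}(\delta)=\{\delta\}$ otherwise.

**Claim 2.1** *Assume global square. Let $\sigma$ be regular and uncountable, and let $h:\sigma\to\mathrm{Ord}$ be continuous, nondecreasing and not eventually constant. Then $\varepsilon\in\mathrm{tr}(h(\varepsilon))$ for club many $\varepsilon<\sigma$.*

**Proof:** We use induction on $\beta=\sup\mathrm{ran}(h)$. If $\beta=\sigma$, then $h$ is the identity on a club. Otherwise $\beta$ is singular. Put $h'(\varepsilon)=\mathrm{otp}(D_\beta\cap h(\varepsilon))$; the induction hypothesis applies to $h'$. For club many $\varepsilon$, the ordinal $h(\varepsilon)$ is a limit point of $D_\beta$, and then $\mathrm{tr}(h'(\varepsilon))\subseteq\mathrm{tr}(h(\varepsilon))$. $\Box$

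By splitting stationary sets, fix $\gamma:\lambda\to\lambda$ such that $\{\varepsilon<\sigma:\mathrm{cf}(\varepsilon)=\omega_1,\ \gamma(\varepsilon)=j\}$ is stationary in $\sigma$ whenever $\sigma\in[\aleph_2,\lambda)$ is a successor cardinal and $j<\sigma$. For each singular $\nu\in\mathbb C$, fix an increasing sequence $\langle\nu_j:j<\mathrm{cf}(\nu)\rangle$ of double successor cardinals above $\mathrm{cf}(\nu)$, cofinal in $\nu$.

**Definition 2.2** We define the **width** $w(\delta)$ for $\delta\le\lambda$. Let $w(0)=\lambda+1$. If $\mathrm{cf}(\delta)$ is inaccessible and less than $\lambda$, let $w(\delta)=\mathrm{cf}(\delta)^+$.

If $\delta<\lambda$ and $\mathrm{cf}(\delta)=\omega_1$, let $\nu$ be the least member of $\mathbb C$ greater than $\delta$. Note that $\nu$ is isolated.

- (i) If $\nu$ is regular, let $w(\delta)=\nu$.
- (ii) If $\mathrm{cf}(\nu)=\omega$, let $w(\delta)=\nu_{j+1}$, where $j$ is least with $\delta<\nu_j$.
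- (iii) Otherwise let $w(\delta)=\max(|\delta|^+,\nu_j)$, where $j$ is the largest element of $\{0\}\cup(\gamma[\mathrm{tr}(\delta)]\cap\mathrm{cf}(\nu))$.

In all remaining cases let $w(\delta)=0$.

In (i)–(iii), $w(\delta)$ is regular and $\delta<w(\delta)\le\nu$. Clause (ii) adapts an idea of [Br2].

**Claim 2.3** *Let $\kappa\in[\aleph_2,\lambda)\setminus\mathbb C$ be a cardinal. There is a regular $\sigma\in[\aleph_2,\kappa]$, with $|\alpha|^{\aleph_0}<\sigma$ for all $\alpha<\sigma$, that has the following property. Given countably many strictly increasing $f_n:\sigma\to\lambda$, there is $\varepsilon\le\sigma$ of uncountable cofinality such that each $\delta_n=\sup f_n[\varepsilon]$ satisfies:*

1. *$w(\delta_n)$ is a regular cardinal greater than $\kappa$;*
2. *if $\nu\in\mathbb C$ and $\mathrm{ran}(f_n)\subseteq\nu$, then $w(\delta_n)\le\nu$;*
3. *if $\chi$ is $\rho$ or a value of $w$, and $\mathrm{ran}(f_n)\subseteq\chi$, then $\delta_n<\chi$.*

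**Proof:** Let $\mu=\sup(\mathbb C\cap\kappa)$.

**Case A:** $\mu=\kappa$. By (b), $\kappa$ is inaccessible. Take $\sigma=\varepsilon=\kappa$. Then $\mathrm{cf}(\delta_n)=\kappa$, so $w(\delta_n)=\kappa^+$. This gives (1), and also (2) because $\kappa\notin\mathbb C$. For (3), note that $\rho<\kappa$, and each value of $w$ is $0$, $\lambda+1$, a successor cardinal, or a regular member of $\mathbb C$. So $\mathrm{cf}(\chi)\neq\kappa$.

**Case B:** $\mu<\kappa$. Then $\mathrm{cf}(\mu)\ne\omega$. Otherwise (b) and (d) would give $\mu^+\in\mathbb C$, although $\mu<\mu^+\le\kappa$. So $\sigma_0=\max(\mu,\aleph_1)^+$ meets the arithmetical requirement on $\sigma$. We shall take for $\sigma$ either $\sigma_0$ or a double successor in $[\sigma_0,\kappa]$.

We shall choose $\varepsilon<\sigma$ of cofinality $\omega_1$ above the cardinal predecessor of $\sigma$. Then $\mathrm{cf}(\delta_n)=\omega_1$ and $\mu<\varepsilon\le\delta_n\le f_n(\varepsilon)$. This gives (2) and (3), and also (1) when $\delta_n\ge\kappa$.

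If $\delta_n<\kappa$, then $w(\delta_n)$ is computed from $\nu=\min(\mathbb C\setminus\kappa)$. If $\nu$ is regular, any such choice of $\sigma$ and $\varepsilon$ works. Otherwise let $i$ be least with $\kappa<\nu_i$.

Suppose $\mathrm{cf}(\nu)=\omega$. If $i\le1$, any choice works. If $i\ge2$, take $\sigma=\max(\sigma_0,\nu_{i-1})$. Then $\delta_n\ge\nu_{i-2}$, so $w(\delta_n)\ge\nu_i$.

Suppose $\mathrm{cf}(\nu)>\omega$. If $i=0$, any choice works. Otherwise take $\sigma=\max(\sigma_0,\nu_0)$, so that $i<\sigma$. By Claim 2.1, for club many $\varepsilon$ we have $\varepsilon\in\mathrm{tr}(\sup f_n[\varepsilon])$ for all $n$. Choose $\varepsilon$ in this club with $\gamma(\varepsilon)=i$. Again $w(\delta_n)\ge\nu_i$. $\Box$

Call an unlabelled template **small** if it is nonempty and countable and all its ideals are countably generated. By CH there are only $\aleph_1$ isomorphism types of small templates. Fix small templates $\Pi_\zeta$ $(\zeta\le\lambda)$ such that every type occurs unboundedly often below every regular cardinal in $[\aleph_2,\lambda]$.

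**Definition 2.4** 1) A **node** is a nonempty finite sequence $u$ of ordinals with $u(0)<\rho$ and $u(k+1)<w(u(k))$ for $k+1<|u|$. To compare distinct nodes $u,v$, pad them with $-1$'s and take the first place $k$ where they differ. Put $u<v$ iff $k$ is even and $u(k)<v(k)$, or $k$ is odd and $u(k)>v(k)$.

2) The **block** $\Omega_u$ is a copy of $\Pi_\zeta$, where $\zeta$ is the last entry of $u$. Let $\Omega$ be the ordered sum of the blocks. For $t\in\Omega_u$, the **level** of $t$ is $u(0)$, and $\mathcal I_t$ denotes the ideal of $t$ in the template $\Omega_u$. The **cone** $[u]=\bigcup_{v\supseteq u}\Omega_v$ is convex.

3) For $t\in\Omega$, let $\mathcal J_t$ be the ideal on $\{s:s<t\}$ generated by $\bigcup_{s\le t}\mathcal I_s$ and the set of all points of level less than that of $t$. Let $\mathcal K$ be the ideal on $\Omega$ generated by $\bigcup_s\mathcal I_s$.

4) For $\nu\in\mathbb C$, let $\Omega^\nu$ be the union of those $\Omega_u$ for which all entries of $u$ are $\le\nu$. Fix a point $g_\nu\in\Omega_{\langle0,\nu\rangle}$.

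Note that $|\Omega|=\lambda$, that $|\Omega^\nu|=\nu$, and that $\Omega^\nu$ meets every level. Each member of $\mathcal K$ meets only finitely many blocks. On the block of $t$, the ideal $\mathcal J_t$ coincides with $\mathcal I_t$. Moreover:

$(*)_3$ If $B$ lies in blocks preceding that of $t$, then $B\in\mathcal J_t$ iff the part of $B$ on the level of $t$ belongs to $\mathcal K$.

**Claim 2.5** *$\Omega$ is a template. On every countable subset, $\mathcal K$ and all $\mathcal J_t$ are countably generated.*

**Proof:** A sequence violating 1.1(iii) is decreasing, so it eventually stays on one level. A tail of it then belongs to $\mathcal K$, so it eventually stays in one block. This contradicts 1.1(iii) for that block. The last assertion holds because a countable set meets only countably many blocks. $\Box$

We now show that $\Omega$ contains enough limits of sequences of countable sets.

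**Proposition 2.6** *Let $\kappa,\sigma$ be as in Claim 2.3. Let $X\subseteq\Omega$ have size at most $\kappa$, and let $t_\alpha:\omega\to X$ $(\alpha<\sigma)$ be injective. Then there are $Y\subseteq\sigma$ and an injective $t_*:\omega\to\Omega$ such that, for all $n<\omega$ and $\nu\in\mathbb C$:*

1. *if $t_*(n)=g_\nu$, then $t_\alpha(n)=g_\nu$ for all $\alpha\in Y$;*
2. *if $t_\alpha(n)\in\Omega^\nu$ for all $\alpha\in Y$, then $t_*(n)\in\Omega^\nu$;*
3. *for each countable $S\subseteq X$ there are infinitely many $\alpha\in Y$ such that $\mathrm{id}_S\cup(t_*\circ t_\alpha^{-1})$ is an isomorphism of templates from $S\cup\mathrm{ran}(t_\alpha)$ onto $S\cup\mathrm{ran}(t_*)$.*

**Proof:** Let $u^n_\alpha$ be the node whose block contains $t_\alpha(n)$. We pass to a set $Y$ of $\sigma$ many indices, renumbered by $\sigma$, such that:

$(*)_4$

- (i) the length of $u^n_\alpha$ does not depend on $\alpha$;
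- (ii) each function $\alpha\mapsto u^n_\alpha(k)$ is constant or strictly increasing;
- (iii) if $u^n_\alpha$ does not depend on $\alpha$, neither does $t_\alpha(n)$;
- (iv) the pullbacks to $\omega$ along $t_\alpha$ of the template structure and of $\mathcal K$ do not depend on $\alpha$.

For (i), (iii) and (iv) there are only $\aleph_1$ possibilities to stabilize. For (ii), let $f$ range over the countably many functions concerned. Let $Z_\alpha$ consist of $\lambda$ and all $f(\beta)$ with $\beta<\alpha$, and let $b_\alpha(f)$ be the least element of $Z_\alpha$ which is $\ge f(\alpha)$. If $\mathrm{cf}(\alpha)=\omega_1$, the range of $b_\alpha$ lies in some $Z_\beta$ with $\beta<\alpha$. By Fodor's lemma and $|Z_\beta|^{\aleph_0}<\sigma$, both $b_\alpha$ and $\{f:f(\alpha)=b_\alpha(f)\}$ are constant on a stationary set. If $\beta<\alpha$ lie in this set and $f(\alpha)<b_\alpha(f)$, then $f(\beta)$ is an element of $Z_\alpha$ below $b_\alpha(f)$. Hence $f(\beta)<f(\alpha)$, and (ii) holds on this set.

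**Defining $t_*$.** Call $n$ **fixed** if $t_\alpha(n)$ is constant, and in that case let $t_*(n)$ be this value. For every other $n$, let $k$ be the first place at which $f_n(\alpha)=u^n_\alpha(k)$ is strictly increasing, and let $v_n=u^n_\alpha\restriction k$. Take $\varepsilon$ and $\delta_n$ from Claim 2.3. By 2.3(3), $c_n=v_n{}^\frown\delta_n$ is a node. Let $\Gamma$ be the countable set of these nodes. Enlarge $X$ so that it meets $\Omega_c$ for each $c\in\Gamma$.

For $c\in\Gamma$ let $I_c=\{n:c_n=c\}$, with the template structure given by $(*)_4$(iv). Add a largest point $\top$. Its ideal is $\mathcal P(I_c)$ if $|c|=1$, and is the pullback of $\mathcal K$ to $I_c$ if $|c|>1$. The result is a small template. Indeed, if $|c|>1$ then all $t_\alpha(n)$ with $n\in I_c$ have the same level, so the ideal of $\top$ contains the other ideals.

Let $\delta$ be the last entry of $c$. By 2.3(1) we can choose $\zeta_c<w(\delta)$ such that $\Pi_{\zeta_c}\cong I_c\cup\{\top\}$ and $X\cap[c^\frown\xi]=\emptyset$ for all $\xi\in[\zeta_c,w(\delta))$. Define $t_*$ on $I_c$ by an isomorphism of $I_c\cup\{\top\}$ onto $\Omega_{c^\frown\zeta_c}$.

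Since $\delta\neq0$, this block contains no $g_\nu$, and (1) follows. For (2), let $n$ be non-fixed with all $t_\alpha(n)\in\Omega^\nu$. Then the entries of $v_n$ are $\le\nu$, and $\mathrm{ran}(f_n)\subseteq\nu$. Hence $\delta_n\le\nu$, and $\zeta_{c_n}<\nu$ by 2.3(2).

**Preserving the order.** In (3) we may assume that $S$ contains $t_*(n)$ for all fixed $n$ and meets $\Omega_c$ for all $c\in\Gamma$. Let $c=v^\frown\delta\in\Gamma$. As $\mathrm{cf}(\delta)>\omega$, there is $\eta_c<\delta$ such that $S$ is disjoint from
$$H_c=\bigcup_{\eta_c\le\xi<\delta}[v^\frown\xi]\ \cup\bigcup_{\zeta_c\le\xi<w(\delta)}[c^\frown\xi].$$
Because the direction of the order alternates, the two parts of $H_c$ are adjacent. So $H_c$ is a convex union of blocks.

The sets $H_c$ are pairwise disjoint. Otherwise one of the displayed cones $[u]$ of $H_c$ meets one of the displayed cones $[u']$ of $H_{c'}$, where $c\ne c'$ and, say, $u\subseteq u'$.

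- If $u\neq u'$, then $u\subseteq c'$, so $\Omega_{c'}\subseteq H_c$.
- If $u=u'$, then the last entry of $u$ lies in two of the displayed intervals of ordinals, one for $c$ and one for $c'$. These have different right ends. The smaller end, say the one for $c'$, is the last entry of $c'$ and lies in the other interval. Again $\Omega_{c'}\subseteq H_c$.

Both cases are impossible, since $S$ meets $\Omega_{c'}$.

As $\mathrm{cf}(\varepsilon)>\omega$, for all large $\alpha<\varepsilon$ we have $t_\alpha(n)\in H_{c_n}$ for every non-fixed $n$. Fix such an $\alpha$ and put $\pi=\mathrm{id}_S\cup(t_*\circ t_\alpha^{-1})$. This map moves points only within the sets $H_c$, and inside each $H_c$ it is an isomorphism of templates. So it is an order-preserving bijection. In particular $t_*$ is injective.

**Preserving the ideals.** Let $t\in\mathrm{dom}(\pi)$, and let $B\subseteq\mathrm{dom}(\pi)$ consist of predecessors of $t$. We must show

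$(*)_5$ $\quad B\in\mathcal J_t$ iff $\pi[B]\in\mathcal J_{\pi(t)}$.

We may split $B$ into finitely many parts and treat them separately. If $t\in H_c$, the part $B\cap H_c$ is handled by the definition of $t_*$, and we discard it.

Suppose $t\in H_c$ with $|c|=1$. Then $B$ and $\pi[B]$ lie on levels below $\eta_c$, so both sides of $(*)_5$ hold.

Otherwise $t$ and $\pi(t)$ have the same level $i$, and there are three parts to consider.

- *$B\subseteq S$.* If $t\in S$ nothing moves. If $t\notin S$, apply $(*)_3$.
- *$B$ is covered by sets $H_{\langle\delta\rangle}$ lying below $t$.* Each such $\delta$ is $\le i$. So $B$ lies on levels below $i$, and $B\in\mathcal J_t$. The part of $\pi[B]$ on level $i$, if nonempty, is contained in $t_*[I_{\langle i\rangle}]$. This set belongs to the ideal of the top point of its block, and that point is below $\pi(t)$. So $\pi[B]\in\mathcal J_{\pi(t)}$.
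- *$B$ is covered by sets $H_c$ with $|c|>1$ lying below $t$.* Here $\pi$ preserves levels. A set covered by these $H_c$ belongs to $\mathcal K$ iff it meets only finitely many of them and each of the intersections belongs to $\mathcal K$. By the choice of the ideal of $\top$, a subset of $B$ therefore belongs to $\mathcal K$ iff its image does. Now apply $(*)_3$.

This proves $(*)_5$, and with it (3). $\Box$

## §3 Eliminating the assumptions on $\min(\mathbb C)$ and $\max(\mathbb C)$

**Theorem 3.1** *Assume GCH, and let $\mathbb C$ satisfy (a)–(d) of §0. If $\mathbb C$ has an isolated member which is singular of uncountable cofinality, assume also global square. Let $\rho\le\min(\mathbb C)$ be regular and uncountable, with $\rho\ge\aleph_2$ if $\aleph_1\notin\mathbb C$. Then there is a Knaster forcing of size $\max(\mathbb C)$ which forces*
$$\mathcal A=\mathbb C,\qquad\mathfrak b=\mathfrak d=\rho,\qquad\text{and (S)}.$$

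Note that $\rho=\min(\aleph_2,\min(\mathbb C))$ is always admissible.

**Proof:** Let $\lambda$ and $\Omega$ be as in §2. Order $\Omega\times\Omega$ lexicographically, and let $(t,g)\sim(t',g')$ iff $g=g'$. Put a set $B$ of predecessors of $(t,g)$ into $\mathcal J_{(t,g)}$ iff only finitely many of its members have first coordinate $t$, and the set of the other first coordinates belongs to $\mathcal J_t$.

This is a labelled template. Indeed, in a sequence violating 1.1(iii) each first coordinate would occur only finitely often, so a subsequence would project to a violation in $\Omega$. Also, if $\pi:S\to S'$ is an isomorphism between subtemplates of $\Omega$, then $\pi\times\pi$ is an isomorphism of the labelled templates $S\times S$ and $S'\times S'$. We force with $\mathbb P=\mathbb P_\Lambda$, where
$$\Lambda=\{(t,g)\in\Omega\times\Omega:\ \text{for all }\nu\in\mathbb C,\text{ if }g=g_\nu\text{ then }t\in\Omega^\nu\}.$$
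By Claim 1.6 and $\lambda^{\aleph_0}=\lambda$, this forcing is Knaster, has size $\lambda$, and forces $2^{\aleph_0}\le\lambda$.

Let the level of $(t,g)$ be that of $t$. Every countable $S\subseteq\Lambda$ belongs to $\mathcal J_x$ for all $x$ of sufficiently high level. So if $x_i\in\Lambda$ has level $i$, then $\langle\ell_{x_i}:i<\rho\rangle$ is a scale by Claim 1.6(2),(4). Thus $\mathfrak b=\mathfrak d=\rho$.

For (S), fix in $\mathbf V$ distinct $y_\xi\in\Lambda$ $(\xi<\omega_1)$ and a map $\varphi:\omega\to\omega$ with all fibres infinite. Put $e_\xi=\varphi\circ\ell_{y_\xi}$. An infinite set $b$ lies in $\mathbf V[G_S]$ for some countable $S$. If $y_\xi\notin S$, then Proposition 1.5(3) with $R=\varphi^{-1}\{k\}$ gives $k\in e_\xi[b]$, for every $k$.

**Claim 3.2** *$\mathbb P$ forces $\mathbb C\subseteq\mathcal A$.*

**Proof of Claim 3.2:** Let $\nu\in\mathbb C$. By Claim 1.6(4), $\{a_{(t,g_\nu)}:t\in\Omega^\nu\}$ is an a.d. family of size $\nu$. Suppose that an infinite $b$ is a.d. from all its members, and let $b\in\mathbf V[G_S]$ with $S$ countable. Choose $t\in\Omega^\nu$ of such a high level that $S\in\mathcal J_{(t,g_\nu)}$. Then $b\cap a_{(t,g_\nu)}$ is infinite by Claim 1.6(4), a contradiction. $\Box_{3.2}$

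In particular $2^{\aleph_0}=\lambda$ is forced. If $\aleph_1\notin\mathbb C$, then $\aleph_1\notin\mathcal A$ because $\mathfrak a\ge\mathfrak b\ge\aleph_2$. So the next claim completes the proof.

**Claim 3.3** *If $\kappa\in[\aleph_2,\lambda)\setminus\mathbb C$ is a cardinal, then $\mathbb P$ forces $\kappa\notin\mathcal A$.*

**Proof of Claim 3.3:** Choose nice names $\dot b_\alpha$ $(\alpha<\kappa)$ for infinite, pairwise a.d. sets, forced to form a mad family if there is one of size $\kappa$. Choose injective $t_\alpha:\omega\to\Omega$, with range $S_\alpha$, such that $\dot b_\alpha$ is a $\mathbb P_{\Lambda_\alpha}$-name, where $\Lambda_\alpha=\Lambda\cap(S_\alpha\times S_\alpha)$. Let $\sigma$ be given by Claim 2.3.

Pull back $\Lambda_\alpha$ and $\dot b_\alpha$ along $t_\alpha\times t_\alpha$. We get a labelled template on a subset of $\omega\times\omega$, and a nice name for its forcing. By CH and Claims 2.5 and 1.6(2), there are only $\aleph_1$ possible results. After permuting the indices we may assume that all $\alpha<\sigma$ give the same template $A$ and the same $\mathbb P_A$-name $\dot b$.

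Apply Proposition 2.6 to $X=\bigcup_{\alpha<\kappa}S_\alpha$ and $\langle t_\alpha:\alpha<\sigma\rangle$, obtaining $Y$ and $t_*$. Put $\Lambda_*=(t_*\times t_*)[A]$.

We check that $\Lambda_*\subseteq\Lambda$. Let $(n,m)\in A$ and $t_*(m)=g_\nu$. By 2.6(1), $t_\alpha(m)=g_\nu$ for all $\alpha\in Y$. Hence $t_\alpha(n)\in\Omega^\nu$ for all $\alpha\in Y$, and $t_*(n)\in\Omega^\nu$ by 2.6(2).

By 2.6(3), $t_*\times t_*:A\to\Lambda_*$ is an isomorphism. Let $\dot b_*$ be the image of $\dot b$.

Let $\beta<\kappa$. Choose $\alpha\in Y\setminus\{\beta\}$ and an isomorphism $\pi$ as in 2.6(3) for $S=S_\beta$. By Claim 1.6(3), $\pi\times\pi$ induces an isomorphism
$$\mathbb P_{\Lambda_\alpha\cup\Lambda_\beta}\longrightarrow\mathbb P_{\Lambda_*\cup\Lambda_\beta}$$
which fixes $\dot b_\beta$ and sends $\dot b_\alpha$ to $\dot b_*$. By Proposition 1.5 both forcings are complete in $\mathbb P$. The first forces that $\dot b_\alpha$ is infinite and a.d. from $\dot b_\beta$. Hence $\mathbb P$ forces the same of $\dot b_*$. As $\beta$ was arbitrary, the family is forced not to be maximal. $\Box_{3.3}$

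This proves Theorem 3.1. $\Box$

**Corollary 3.4** *Assume GCH and global square, and let $\mathbb C$ satisfy only the necessary conditions (a)–(c). Then in some c.c.c. extension*
$$\mathcal A=\mathbb C\cup\{\mu^+:\mu\in\mathbb C,\ \mathrm{cf}(\mu)=\omega\},$$
*so that $\mathfrak a=\min(\mathbb C)$ and $2^{\aleph_0}=\max(\mathbb C)$. In particular, any two cardinals of uncountable cofinality can form the whole mad spectrum.*

**Proof:** The displayed set has the same minimum, maximum and limit points as $\mathbb C$, and it satisfies (d). $\Box$

**Remark** The restrictions on $\rho$ in Theorem 3.1 cannot be relaxed. The cardinal $\mathfrak b$ is regular and at most $\mathfrak a$, and by a recent preprint of Pelayo Gómez [P], $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$.

## §4 The successor condition

**Theorem 4.1** *Suppose that the universe is a c.c.c. extension of $\mathbf L$ satisfying $\mathfrak b=\mathfrak d$ and (S). If $\mu\in\mathcal A$ and $\mathrm{cf}(\mu)=\omega$, then $\mu^+\in\mathcal A$.*

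Brian [Bn] proved a similar statement for partitions of the reals into Borel sets, and we borrow his use of Kurepa families. For related constructions of mad families inside an ideal see [GHT].

A **cofinal Kurepa family** on a set is a cofinal family $\mathcal X$ of its countable subsets such that $\{X\cap Y:X\in\mathcal X\}$ is countable for every countable $Y$. In $\mathbf L$ every set carries one (Todorcevic [T, §7.6]; see also [Bn]). Such a family keeps both properties in c.c.c. extensions, where each countable subset of the underlying set is covered by a countable set of the ground model. So in our universe every set of size $\le\mu^+$ carries a cofinal Kurepa family of size $\le\mu^+$.

**Proof:** Fix a scale $\langle f_i:i<\rho\rangle$, where $\rho=\mathfrak b=\mathfrak d$. All ideals below are on $\omega$. Two ideals are **orthogonal** if they share no infinite set. We write $\langle a\rangle$ for the ideal generated by $a$, and $\mathcal I^\perp$ for the ideal of sets having finite intersection with all members of $\mathcal I$. Call an ideal **tame** if it is the union of a nondecreasing $\rho$-sequence of countably generated ideals.

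$(*)_6$ Countable joins and countable intersections of tame ideals are tame.

For joins this is clear. Next let $\mathcal I^n$ $(n<\omega)$ be countably generated, with increasing $\subseteq$-cofinal sequences $\langle x_{n,k}:k<\omega\rangle$. The sets $x_f=\bigcap_nx_{n,f(n)}$ increase with $f\in{}^\omega\omega$ and are cofinal in $\bigcap_n\mathcal I^n$. As $\mathfrak d=\rho$, this intersection has $\le\rho$ generators. As $\mathfrak b=\rho$, any fewer than $\rho$ of its members lie in a countably generated subideal.

A countable intersection of tame ideals is a nondecreasing $\rho$-union of intersections of this kind. So it has the same two properties, and these let us build the required chain by recursion. This proves $(*)_6$. In particular $\mathcal I^\perp$ is tame when $\mathcal I$ is countably generated.

A **system** is a family of at most $\mu^+$ pairwise orthogonal tame ideals. It **captures** a set if one of its ideals contains that set. It is **dense** if every infinite set has an infinite captured subset.

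**Claim 4.2** *For systems $\mathcal E_n$ $(n<\omega)$ there is a system $\mathcal E$ such that*

1. *every set captured by $\mathcal E$ lies in the join of $\mathcal E_n$, for each $n$;*
2. *every set captured by all $\mathcal E_n$ is captured by $\mathcal E$.*

**Proof of Claim 4.2:** Enumerate a cofinal Kurepa family on $\bigcup_n\{n\}\times\mathcal E_n$ as $\langle X_\alpha:\alpha<\mu^+\rangle$. Let $\mathcal I^\alpha$ be the intersection of the following ideals:

- for each $n$, the join of $\{\mathcal I:(n,\mathcal I)\in X_\alpha\}$;
- for each $\beta<\alpha$, the join of $\{\mathcal I:\exists n\ (n,\mathcal I)\in X_\alpha\setminus X_\beta\}$.

Only countably many distinct ideals are listed, so $\mathcal I^\alpha$ is tame. Let $\beta<\alpha$. An infinite $x\in\mathcal I^\alpha$ has an infinite subset in some $\mathcal I\in\mathcal E_n$ with $(n,\mathcal I)\notin X_\beta$. Hence $x\notin\mathcal I^\beta$. So the $\mathcal I^\alpha$ form a system satisfying (1).

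If $x\in\mathcal I_n\in\mathcal E_n$ for all $n$, then $x\in\mathcal I^\alpha$ for the least $\alpha$ with $\{(n,\mathcal I_n):n<\omega\}\subseteq X_\alpha$. This gives (2). $\Box_{4.2}$

Choose sets $a_s$ $(s\in{}^{<\omega}\mu)$ such that $a_\emptyset=\omega$ and $\langle a_{s^\frown\alpha}:\alpha<\mu\rangle$ enumerates without repetition a mad family on $a_s$. Apply Claim 4.2 to the dense systems $\{\langle a_s\rangle:|s|=n\}$, and call the result $\mathcal C_0$. Since decreasing $\omega$-sequences of infinite sets have pseudo-intersections, $\mathcal C_0$ is dense.

Let $\langle e_\xi:\xi<\omega_1\rangle$ witness (S). Discarding countably many terms, we may assume that all fibres of each $e_\xi$ are infinite. Let $A_\xi$ be a mad family of size $\mu$ containing these fibres. For each $a\in A_\xi$ that is not a fibre, choose $i_\xi(a)<\rho$ such that $f_{i_\xi(a)}$ eventually dominates $n\mapsto\sup(a\cap e_\xi^{-1}\{n\})$. For fibres let $i_\xi(a)=0$.

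Starting with $\mathcal D_0=\emptyset$, we construct systems $\mathcal C_\xi,\mathcal D_\xi$ $(\xi<\omega_1)$. The $\mathcal D_\xi$ will increase and consist of countably generated ideals. Members of $\mathcal C_\xi$ will be orthogonal to members of $\mathcal D_\xi$, and $\mathcal C_\xi\cup\mathcal D_\xi$ will be dense.

At a successor step, write each $\mathcal I\in\mathcal C_\xi$ as a nondecreasing union of countably generated ideals $\mathcal I_i$ $(i<\rho)$. With $\mathcal I$ ranging over $\mathcal C_\xi$ and $a$ over $A_\xi$, put
$$\mathcal D_{\xi+1}=\mathcal D_\xi\cup\{\mathcal I_{i_\xi(a)}\cap\langle a\rangle\}_{\mathcal I,a},\qquad\mathcal C_{\xi+1}=\{\mathcal I\cap(\mathcal I_{i_\xi(a)})^\perp\cap\langle a\rangle\}_{\mathcal I,a}.$$
The requirements are preserved, by $(*)_6$ and the maximality of $A_\xi$.

At a limit $\delta$, let $\mathcal D_\delta=\bigcup_{\xi<\delta}\mathcal D_\xi$, and obtain $\mathcal C_\delta$ by applying Claim 4.2 to the $\mathcal C_\xi$ with $\xi<\delta$. Orthogonality follows from 4.2(1). For density, take an infinite set with no infinite subset captured by $\mathcal D_\delta$. Shrink it successively into members of all these $\mathcal C_\xi$, take a pseudo-intersection, and use 4.2(2).

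We show that $\mathcal D=\bigcup_{\xi<\omega_1}\mathcal D_\xi$ is dense. Suppose that $x$ is infinite and $\mathcal D$ captures no infinite subset of $x$. Let $N$ be a countable elementary submodel of a large $H(\theta)$ containing $x$ and the objects above. Put $\delta=N\cap\omega_1=\{\xi_n:n<\omega\}$. Choose infinite sets $x\supseteq x_0\supseteq x_1\supseteq\cdots$, each in $N$, with $x_n$ captured by $\mathcal C_{\xi_n}$.

By (S) and elementarity, $e_\delta$ maps every infinite set in $N$ onto $\omega$. So the $x_n$ have a pseudo-intersection $y\subseteq x$ meeting every fibre of $e_\delta$ in an infinite set. By 4.2(2), $y\in\mathcal I_i$ for some $\mathcal I\in\mathcal C_\delta$ and $i<\rho$.

Pick $m_n\in y\cap e_\delta^{-1}\{n\}$ above $f_i(n)$. Some $a\in A_\delta$ contains infinitely many $m_n$. This $a$ is not a fibre, and $i_\delta(a)>i$. Hence $\mathcal D_{\delta+1}$ captures the infinite set $y\cap a$, a contradiction.

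Every countably generated ideal contains a countable a.d. family which is maximal within that ideal: make the generators disjoint and keep the infinite pieces. The union of such families over the members of $\mathcal D$ is a maximal a.d. family $B$ with $|B|\le\mu^+$. By 4.2(1) and induction on $\xi$, each member of $B$ is, for every $n$, almost covered by finitely many $a_s$ with $|s|=n$.

If $|B|\le\mu$, write $B=\bigcup_nB_n$ with $|B_n|<\mu$. Choose $z\in{}^\omega\mu$ recursively so that $a_{z\restriction(n+1)}$ is a.d. from all members of $B_n$. A pseudo-intersection of the $a_{z\restriction n}$ then contradicts maximality. Hence $|B|=\mu^+$. $\Box$

Theorems 3.1 and 4.1 together give the characterization announced in §0.

**Corollary 4.3** *Assume $\mathbf V=\mathbf L$. A set $\mathbb C$ is the mad spectrum of some c.c.c. extension satisfying $\mathfrak b=\mathfrak d$ and (S) if and only if $\mathbb C$ satisfies (a)–(d).*
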